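\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\P}{\mathbf{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Extensions of curves of genus $g$ and degree at least $2g-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
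We classify the surfaces of degree $d$ and sectional genus $g\geq 2$ with linearly normal hyperplane sections in the whole range $d\geq 2g-1$. The classification was known for $d\geq 4g-4$ by Ciliberto and Dedieu, and for $d>3g-3$ by Ciliberto, Dedieu and Mendes Lopes. The irregular surfaces are cones and projections of Veronese images of cones. We determine exactly which linear systems in our list occur, for every position of their base points.

The bound $2g-1$ is optimal. We also list the surfaces of degree $2g-2$ with smooth linearly normal sections; there, three further kinds of irregular surfaces appear.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is the classification of the \emph{extensions} of linearly normal curves of large degree, that is, of the surfaces having such a curve as a hyperplane section. Let $S\subset\P^{r+1}$ be an irreducible non-degenerate surface of degree $d$, with arbitrary singularities. Let $X\to S$ be its minimal desingularization, $L$ the pull-back of $\O_S(1)$, and $C\subset X$ the preimage of a general hyperplane section. The curve $C$ is smooth, and we assume that its genus $g$ is at least $2$. We say that $S$ has \emph{linearly normal sections} if the hyperplanes cut out a complete linear series on $C$. For $d\geq 2g-1$ this means that $r=d-g$, so it holds for every extension of a smooth linearly normal curve of genus $g$ and degree $d$. We set
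\[
 k=d-2g+2=-K_X\cdot L .
\]

By results of C.~Segre and Hartshorne \cite{Ha}, such a surface is a cone when $d>4g+4$; see \cite[Section~2]{CD}. Ciliberto and Dedieu \cite[Theorem~1.2]{CD} gave the classification for $d\geq 4g-4$. Ciliberto, Dedieu and Mendes Lopes \cite{CDM} then studied the range $d\geq 2g-1$, and obtained a complete classification for $d>3g-3$. Our first result covers all of the range $d\geq 2g-1$. It is stated in the following terms.

\begin{notation}
Let $\Gamma$ be a smooth curve of genus $q$ and $\cD$ a line bundle of degree $e\geq 0$ on it. On the ruled surface $\F(\Gamma,\cD)=\P(\O_\Gamma\oplus\cD^{-1})$, we call $E$ a section with normal bundle $\cD^{-1}$, $H$ the class of a section disjoint from $E$, and $F$ a fibre. For $\Gamma=\P^1$ this surface is $\F_e$.

A \emph{model} consists of a smooth surface $\Sigma$, a line bundle $M$ on $\Sigma$, proper or infinitely near points $p_1,\dots,p_s$ of $\Sigma$ (with $s\geq0$), and positive integers $m_1,\dots,m_s$. Its \emph{associated pair} $(X,L)$ is the blow-up $X$ of $\Sigma$ at these points, together with $L=M-\sum m_iE_i$, where $E_i$ is the total exceptional divisor over $p_i$. The model \emph{represents} a surface $S$ if $|L|$ is base-point-free and the map it defines is the minimal desingularization $X\to S$.
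\end{notation}

\begin{theorem}\label{t:main}
Let $S$ be a surface with linearly normal sections, of sectional genus $g\geq2$ and degree $d\geq 2g-1$. Then $S$ is a cone, or it is represented by a model of one of the following types.
\begin{enumerate}[label={\rm(\alph*)}]
\item \emph{Conical type:} $\Sigma=\F(\Gamma,\cD)$ with $q\geq1$ and $e\geq1$; $M=\mu H$ with $\mu\geq2$; no $p_i$ lies over $E$; and
\[
 m_i\leq\mu-1,\qquad \textstyle\sum m_i=\mu(e-2q+2)-k .
\]
\item \emph{Planar type:} $\Sigma=\P^2$; $M=\O(n)$ with $n\geq4$; and
\[
 m_i\leq n/3,\qquad \textstyle\sum m_i=3n-k .
\]
\item \emph{Rational ruled type:} $\Sigma=\F_e$; $M=\mu H+aF$ with $\mu\geq2$, $a\geq0$ and $2a\geq\mu(2-e)$; and
\[
 m_i\leq \mu/2,\qquad \textstyle\sum m_i=\mu(e+2)+2a-k .
\]
\end{enumerate}
\end{theorem}

The substance of this theorem is in the irregular case, where it extends Segre's theorem from scrolls to surfaces ruled by curves of any degree. For rational surfaces, the reduction to types (b) and (c) is classical, and the problem is to decide which models do represent a surface. The next result does this for all three types. We call \emph{hyperelliptic} the models of type (c) with $\mu=2$.

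\begin{theorem}\label{t:converse}
Let $(X,L)$ be the pair associated to a model of type {\rm(a)}, {\rm(b)} or {\rm(c)}. Set $d=L^2$ and $g=p_a(L)$, and assume $g\geq2$, $d\geq4$ and $k\geq1$. The model represents a surface if and only if the following two conditions hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item One has $L\cdot D\geq0$ for all irreducible curves $D\subset X$ such that $D\cdot F=0$ in type {\rm(a)}, $D\cdot\O_{\P^2}(1)\leq3$ in type {\rm(b)}, and $D\cdot F\leq2$ in type {\rm(c)}.
\item If $k\leq2$, then $h^0(X,-K_X)<k$ if the model is not hyperelliptic, and $h^1(X,L-F)=0$ if it is hyperelliptic.
\end{enumerate}
This surface then has linearly normal sections and is not a cone.
\end{theorem}

The assumption $d\geq4$ only discards $(g,d)=(2,3)$, for which there is no surface. We also obtain the exact list of the numerical types.

\begin{corollary}\label{c:exist}
Fix $\Sigma$, $M$ and $m_1,\dots,m_s$ as in {\rm(a)}, {\rm(b)} or {\rm(c)}, with $g\geq2$, $d\geq4$ and $k\geq1$. There are points $p_1,\dots,p_s$ for which the model represents a surface if and only if
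\[
 k\geq3\quad\text{or}\quad h^0(\Sigma,-K_\Sigma)<s+k .
\]
In that case one may take very general points.
\end{corollary}

The irregular case of Theorem~\ref{t:main} follows from the next statement, which involves no assumption of linear normality. It is an analogue of another result of Segre, on the existence of special directrices on special scrolls; see \cite{Se,FP}.

\begin{theorem}\label{t:special}
Let $f\colon X\to\Gamma$ be a morphism from a smooth projective surface to a curve of genus $q\geq1$, with general fibre $F\cong\P^1$. Let $L$ be a nef line bundle with $L\cdot F\geq2$ and $K_X\cdot L<0$. Then $f$ has at most one section $R$ such that $L\cdot R\leq 2q-2$. If there is none, then $H^1(X,L)=0$. If there is one, then restriction gives an isomorphism $H^1(X,L)\cong H^1(R,L|_R)$.
\end{theorem}

Both Theorems~\ref{t:main} and~\ref{t:special} fail for $d=2g-2$, even for smooth irregular ruled surfaces. Our last result lists the possibilities in this degree.

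\begin{theorem}\label{t:boundary}
Let $S$ be a surface of degree $2g-2$ whose general hyperplane section is smooth, linearly normal, and of genus $g\geq2$. Then $S$ is a cone, or we are in one of the following cases.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $X$ is a $K3$ surface or an Enriques surface.
\item $S$ is represented by a model of type {\rm(a)}, {\rm(b)} or {\rm(c)} with $k=0$.
\item $X$ is obtained from a $\P^1$-bundle over an elliptic curve by successively blowing up points of an irreducible unramified bisection, and $|L|$ contracts this bisection.
\item There is a rank $2$ vector bundle $V'$ on an elliptic curve such that $X$ is the minimal desingularization of a double cover of $\P(V')$ branched along a member of $|\O(2)|$, and $L$ is the pull-back of $\O(1)$.
\item $S\subset\P^8$ is the Segre product of a smooth conic and a smooth plane quartic.
\end{enumerate}
Each of the cases {\rm(3)}, {\rm(4)} and {\rm(5)} occurs.
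\end{theorem}

The case in which the sections are canonical curves was studied by Epema \cite{Ep}. We do not give an analogue of Theorem~\ref{t:converse} in degree $2g-2$.

\medskip
Our main tool is a lower bound for the degree of a subcurve of a member of $|L|$ in terms of its genus. It is proved in Section~\ref{S:prelim}, along with other preliminaries. Section~\ref{S:class} contains the proofs of Theorems~\ref{t:main} and~\ref{t:special}, and Section~\ref{S:exist} those of Theorem~\ref{t:converse} and Corollary~\ref{c:exist}. Degree $2g-2$ is treated in Section~\ref{S:boundary}.

The ground field is $\C$. Linear equivalence is written $\sim$ and numerical equivalence $\equiv$. We abbreviate $K_X$ to $K$.

\section{General preliminary results}\label{S:prelim}

In this section $X$ is any smooth projective surface and $L$ is a line bundle on $X$, with $d=L^2$ and $k=-K\cdot L$. The pair $(X,L)$ is \emph{minimal} if $L$ has positive degree on all $(-1)$-curves. A divisor is \emph{nef on} an effective divisor $B$ if it has non-negative degree on each irreducible component of $B$.

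\subsection{Results on non-reduced curves}

We shall use the following form of the curve embedding theorem of Catanese, Franciosi, Hulek and Reid.

\begin{lemma}[{\cite[Theorem~1.1 and Lemma~2.4]{CFHR}}]\label{l:CFHR}
Let $C>0$ be an effective divisor on $X$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $H^1(C,L|_C)\neq0$, there are a divisor $0<B\leq C$ and a generically surjective map $L|_B\to\omega_B$. In particular $K+B-L$ is nef on $B$.
\item If $H^1(C,L|_C)=0$ and $x\in C$ is a base point of $L|_C$, there are a divisor $0<B\leq C$ through $x$ and an injection $\mathfrak m_xL|_B\to\omega_B$ with cokernel of finite length.
\end{enumerate}
\end{lemma}

In case (ii), comparing Euler characteristics gives $L\cdot B\leq 2p_a(B)-1$. If equality holds, the injection is an isomorphism, so $x$ is a smooth point of $B$ and $L|_B\cong\omega_B(x)$.

\begin{lemma}\label{l:reduce}
Let $B>0$ be a divisor with $p_a(B)\geq1$. There is a divisor $0<B'\leq B$ such that $p_a(B')\geq p_a(B)$ and $K+B'$ is nef on $B'$.
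\end{lemma}

\begin{proof}
Suppose that $(K+B)\cdot D<0$ for a component $D$ of $B$. Then $B\neq D$, since $(K+B)\cdot B\geq0$. Moreover
\[
 p_a(B-D)=p_a(B)+p_a(D)-1-(K+B)\cdot D\geq p_a(B).
\]
Replace $B$ by $B-D$ and repeat.
\end{proof}

\subsection{The degree of a subcurve}

Recall Mori's theorem \cite[Theorems~1.24 and~1.28]{KM}: the cone $\NE(X)$ is generated by its part on which $K\geq0$ and by the $K$-negative extremal rays. Each of these rays is spanned by a $(-1)$-curve, by a fibre of a $\P^1$-bundle structure on $X$, or by a line in $X=\P^2$. The following well-known fact is an immediate consequence.

\begin{lemma}\label{l:adj}
If $L$ is nef and $(X,L)$ is minimal, then $K+L$ is nef, unless $X$ is a $\P^1$-bundle and $L$ has degree at most $1$ on the fibres, or $X=\P^2$ and $\deg L\leq2$.
\end{lemma}

\begin{proposition}\label{p:key}
Assume that $L$ is nef and $L\sim A+B$, with $A\geq0$, $B>0$, and $K+B$ nef on $B$. If $X$ is an irrational ruled surface, assume also that $B$ is not a section of the ruling. Then
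\[
 L\cdot B\geq 2p_a(B)-2+k .
\]
If equality holds and $(X,L)$ is minimal, then $K+B$ is nef and $(K+B)\cdot A=0$.
\end{proposition}

\begin{proof}
Suppose that $K+B$ is not nef, so that it is negative on an extremal ray $\rho$ of $\NE(X)$. No component $D$ of $B$ spans $\rho$. If a class $z\in\NE(X)$ satisfies $D\cdot z<0$, then $z-\varepsilon D\in\NE(X)$ for small $\varepsilon>0$. Since $\rho$ is extremal, it follows that $B\cdot\rho\geq0$. Therefore $K\cdot\rho<0$, and Mori's theorem applies to $\rho$.

The case $X=\P^2$ is impossible, for then the components of $B$ would span $\rho$. If $\rho$ is spanned by a fibre $F$ of a $\P^1$-bundle, then $B$ contains no fibre and $B\cdot F\leq1$. So $B$ is a section, and its genus is positive because $(K+B)\cdot B\geq0$; this has been excluded. Hence $\rho$ is spanned by a $(-1)$-curve $G$. As $G$ is not contained in $B$ and $B\cdot G<1$, it is disjoint from $B$. We contract it; the assumptions on $K+B$ and $B$ are preserved.

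Repeating this, we get a birational morphism $\sigma\colon X\to X'$ to a smooth surface, which is an isomorphism near $B$, and such that $K_{X'}+B$ is nef. The divisor $Z=K-\sigma^*K_{X'}$ is effective and disjoint from $B$, and $N=K+B-Z$ is nef. Expanding $N\cdot L=N\cdot B+N\cdot A$ gives
\[
 L\cdot B=2p_a(B)-2+k+L\cdot Z+N\cdot A .
\]
The last two terms are non-negative. If $Z\neq0$, it contains a $(-1)$-curve, so $L\cdot Z>0$ when $(X,L)$ is minimal.
\end{proof}

The next lemma will serve to analyze the case of equality.

\begin{lemma}\label{l:hodge}
Let $N$ be nef and $A\geq0$. If $N\cdot A=0$ and $N+A$ is nef and big, then $A=0$ or $N\equiv0$.
\end{lemma}

\begin{proof}
One has $N^2\geq0$, $A^2=(N+A)\cdot A\geq0$, and $N^2+A^2>0$. So one of the orthogonal classes $N$ and $A$ has positive square, and the other is numerically trivial by the Hodge index theorem.
\end{proof}

\subsection{Irrational ruled surfaces}\label{s:ruled}

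Let $f\colon X\to\Gamma$ be a fibration over a curve of genus $q\geq1$, with general fibre $F\cong\P^1$. Set $\mu=L\cdot F$. Since $K\cdot F=-2$, the multiplicities of the $(-1)$-curves in a singular fibre add up to at least $2$. Thus, given an irreducible horizontal curve $D$,
\begin{equation}\label{eq:half}
 \text{every singular fibre contains a $(-1)$-curve $G$ with $D\cdot G\leq\tfrac12\,D\cdot F$.}
\end{equation}

Let $R$ be a section of $f$. By \eqref{eq:half}, there is a birational morphism from $X$ to a $\P^1$-bundle $\Sigma$ which is an isomorphism near $R$. Let $E_1,\dots,E_s$ be its total exceptional divisors, and set $e=-R^2$, $H\equiv R+eF$, $b=L\cdot R$, and $m_i=L\cdot E_i$. Then
\[
 L\equiv\mu H+bF-\textstyle\sum m_iE_i,\qquad K\equiv-2H+(e+2q-2)F+\sum E_i .
\]
It follows that $k=\mu(e-2q+2)+2b-\sum m_i$, and
\begin{equation}\label{eq:deg}
 d=\mu k+\mu^2(2q-2)+\textstyle\sum m_i(\mu-m_i).
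\end{equation}
The classes $E_i$ and $F-E_i$ are effective. Hence, if $L$ is nef, then $0\leq m_i\leq\mu$ and
\begin{equation}\label{eq:degineq}
 d\geq\mu k+\mu^2(2q-2).
\end{equation}

Let $D\neq R$ be an irreducible curve with $\alpha=D\cdot F>0$. The integers $a_i=D\cdot E_i$ satisfy $0\leq a_i\leq\alpha$, and $D\equiv\alpha H+(D\cdot R)F-\sum a_iE_i$. Therefore
\begin{equation}\label{eq:horiz}
 L\cdot D=\alpha\bigl(k+\mu(2q-2)-b\bigr)+\mu\,D\cdot R+\textstyle\sum(\alpha-a_i)m_i .
\end{equation}

\section{Classification of extensions of degree at least $2g-1$}\label{S:class}

We first describe the three types and compare them with the known lists, and then prove Theorems~\ref{t:special} and~\ref{t:main}.

\subsection{Description of the three types}

\begin{example}[Conical type]
Contracting $E\subset\F(\Gamma,\cD)$ gives the abstract cone over the polarized curve $(\Gamma,\cD)$; here $\cD$ need not be very ample. The system $|\mu H|$ defines the $\mu$-Veronese map of this cone. A surface of type (a) is obtained by imposing base points away from the vertex, that is, by projecting. Its degree is given by \eqref{eq:deg}, and $k\geq1$ forces $e\geq2q-1$. When $k\geq1$, formula \eqref{eq:horiz} shows that $E$ is the only horizontal curve contracted by $|L|$, so the model is determined by $S$. In Corollary~\ref{c:exist}, one has
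\[
 h^0(\Sigma,-K_\Sigma)=h^0(\Gamma,\cD-K_\Gamma)+h^0(\Gamma,-K_\Gamma).
\]
\end{example}

\begin{example}[Rational types]\label{ex:rat}
In type (b) set $\tau=n/3$. In type (c) set $\tau=\mu/2$ and $\beta=a+\tau(e-2)\geq0$. Then
\begin{align}
 L+\tau K&\equiv\beta F+\textstyle\sum(\tau-m_i)E_i, \label{eq:tau}\\
 d&=\tau k+\beta\mu+\textstyle\sum m_i(\tau-m_i), \label{eq:degrat}
\end{align}
where the terms in $\beta$ are to be omitted in type (b). A surface may have several models, but $\tau$ is the same for all of them: it is the largest $t$ for which $L+tK$ is pseudo-effective. One has $\tau>1$ except for hyperelliptic models. The number $h^0(\Sigma,-K_\Sigma)$ is $10$ for $\P^2$ and $\max(9,e+6)$ for $\F_e$.
\end{example}

\subsection{Previously known results}

For $t>1$, the inequality $d\geq\frac{2t}{t-1}(g-1)$ is equivalent to $d\leq tk$. By \eqref{eq:deg} and \eqref{eq:degrat}, it implies $\mu\leq t$ in type (a), and $\tau\leq t$ in types (b) and (c).

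For $t=2$ we recover the list of \cite{CD}. Indeed, in type (a) we get $\mu=2$, $q=1$ and $s=0$, that is, the $2$-Veronese images of elliptic cones. If $\tau<2$, all base points are simple, and we get plane quartics and quintics, and the hyperelliptic and trigonal systems. If $\tau=2$, then $L\sim-2K$.

In the range $d>3g-3$ of \cite{CDM}, we get $\mu=2$ in type (a), $n\leq8$ in type (b), and $\mu\leq5$ in type (c). Below this range, \cite[Section~7]{CDM} proves an extension of Segre's theorem to surfaces ruled by conics with $d>2g+5$. By Corollary~\ref{c:exist}, all values of $q$, $\mu$ and $n$ allowed in Theorem~\ref{t:main} occur for $d\geq2g-1$.

Two other results are close to ours. On a normal surface without pluricanonical forms, a non-rational singularity comes from a section of a ruled surface, see \cite[Theorem~2.2]{Sch}; our task in the irregular case is to show that such a singularity exists. On rational surfaces with $|-K|\neq\varnothing$, the base loci of nef linear systems were determined by Harbourne \cite{Hb}; the surfaces in Theorem~\ref{t:converse} need not be of this kind.

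\subsection{Setup of the proof of Theorem~\ref{t:main}}\label{s:setup}

Let $S$ have linearly normal sections, with $k\geq0$; we allow $k=0$ for later use. The pair $(X,L)$ is minimal. One has $h^0(X,L)\leq 1+h^0(C,L|_C)=r+2$. So $X\to S$ is given by the complete system $|L|$, and $H^0(X,L)\to H^0(C,L|_C)$ is surjective. Equivalently, multiplication by an equation of $C$ injects $H^1(X,\O_X)$ into $H^1(X,L)$. Writing $q=h^1(X,\O_X)$, we get
\begin{equation}\label{eq:h1}
 h^1(X,L)\geq q .
\end{equation}
If $k\geq1$, then $X$ has Kodaira dimension $-\infty$. In the rest of this section we assume that this is so.

If $q>0$, let $f\colon X\to\Gamma$ be the ruling. Suppose that $\mu=1$. By minimality $X=\P(V)$, where $V=f_*L$ is an extension of $L|_C$ by $\O_C$. The extension class is a linear form on $H^0(K_C+L|_C)$. By linear normality it vanishes on the image of $H^0(K_C)\otimes H^0(L|_C)$. This image is the whole space by Castelnuovo's theorem \cite[Theorem~2.1]{CD}, because $L|_C$ is globally generated and maps $C$ onto an irrational curve. Thus $V$ splits and $S$ is a cone. (This is the proof of Segre's theorem given in \cite{CD}.) We may therefore assume $\mu\geq2$.

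\subsection{The irregular case}

\subsubsection{The special section}

\begin{proposition}\label{p:vanish}
Let $f\colon X\to\Gamma$ be as in Section~\ref{s:ruled}, and let $L$ be nef and big, with $\mu\geq2$ and $k\geq0$. Let $R$ be a section with $L\cdot R\leq2q-2$ if there is one, and $R=0$ otherwise. Suppose that $H^1(X,L-R)\neq0$. Then $k=0$. If moreover $\mu\geq3$ and $(X,L)$ is minimal, then $-K$ is numerically equivalent to an effective divisor.
\end{proposition}

\begin{proof}
Set $L'=L-R$. One has $H^2(L')=0$, since $(K-L')\cdot F<0$. By Riemann--Roch, $\chi(L')$ equals $\frac12(d+k)-L\cdot R$ if $R\neq0$, and $\frac12(d+k)+1-q$ if $R=0$. In both cases $\chi(L')\geq\frac12d-(2q-2)$. Now $d>0$, and $d\geq8(q-1)$ by \eqref{eq:degineq}. So $\chi(L')\geq q$, and therefore $h^0(L')>q$.

By duality there is a non-zero class $\xi\in H^1(K-L')$. As $h^1(K)=q$, some non-zero $t\in H^0(L')$ satisfies $t\xi=0$ in $H^1(K)$. Let $C'$ be the divisor of $t$. The exact sequence
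\[
 0\longrightarrow\O_X(K-L')\xrightarrow{\ t\ }\O_X(K)\longrightarrow\O_{C'}(K)\longrightarrow0
\]
shows that $H^0(C',K|_{C'})\neq0$. Dually, $H^1(C',L'|_{C'})\neq0$. Lemma~\ref{l:CFHR} now gives a divisor $0<B_0\leq C'$ and a generically surjective map $L'|_{B_0}\to\omega_{B_0}$.

Set $B=B_0+R$ and $A=C'-B_0$, so that $L\sim A+B$. The divisor $K+B-L=K+B_0-L'$ is nef on $B_0$. If $R$ is non-zero and is not a component of $B_0$, then
\[
 (K+B-L)\cdot R=(2q-2-L\cdot R)+B_0\cdot R\geq0 .
\]
Hence $K+B-L$ is nef on $B$. It follows that $K+B$ is nef on $B$, and that
\begin{equation}\label{eq:small}
 L\cdot B\leq 2p_a(B)-2 .
\end{equation}
Moreover $B$ is not a section: this is clear if $R\neq0$, and follows from \eqref{eq:small} and the choice of $R$ if $R=0$. Comparing \eqref{eq:small} with Proposition~\ref{p:key}, we find $k=0$.

Assume now that $\mu\geq3$ and $(X,L)$ is minimal. Then $K+L$ is nef by Lemma~\ref{l:adj}. It is also big. Otherwise $-K\cdot(K+L)=L\cdot(K+L)$, which is positive by the index theorem, and then \eqref{eq:degineq} applied to $K+L$ gives $(K+L)^2>0$.

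Equality holds both in \eqref{eq:small} and in Proposition~\ref{p:key}. Thus $K+B-L$ has degree $0$ on all components of $B$, the divisor $K+B$ is nef, and $(K+B)\cdot A=0$. By Lemma~\ref{l:hodge}, either $B\equiv-K$ and we are done, or $A=0$.

Suppose that $A=0$, so that $B\sim L$. If $R\neq0$, then $K\cdot R=0$, hence $R^2=2q-2$ and $B_0\cdot R=L\cdot R-R^2\leq0$. This is impossible, as nef and big divisors are $1$-connected. So $R=0$, and the map $L|_B\to\omega_B$ is an isomorphism for degree reasons. In other words $K|_B$ is trivial. Since $H^1(-K-L)=0$ by Kawamata--Viehweg vanishing, a trivialization of $-K|_B$ lifts to a section of $-K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:special}]
The bundle $L$ is big by \eqref{eq:degineq}. If $R$ is a section with $L\cdot R\leq2q-2$, then any other section $D$ has $L\cdot D\geq k+2q-2$ by \eqref{eq:horiz}; this proves uniqueness. With $R$ as in Proposition~\ref{p:vanish}, one has $H^1(L-R)=H^2(L-R)=0$, and the theorem follows.
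\end{proof}

\subsubsection{The classification}

We return to the setting of Section~\ref{s:setup}, with $q>0$ and $\mu\geq2$. For any section $D$, the bundle $L|_D$ is globally generated. As $|K_\Gamma|$ has no base points,
\begin{equation}\label{eq:sec}
 h^1(D,L|_D)\leq q-1\quad\text{unless}\quad L\cdot D=0 .
\end{equation}
If $k\geq1$, then \eqref{eq:h1}, \eqref{eq:sec} and Theorem~\ref{t:special} provide a section $R$ with $L\cdot R=0$. So the next lemma proves Theorem~\ref{t:main} in the irregular case.

\begin{lemma}\label{l:cone}
If $L\cdot R=0$ for some section $R$, then $S$ is represented by a model of conical type.
\end{lemma}

\begin{proof}
Let $X\to\Sigma$ be the contraction attached to $R$ in Section~\ref{s:ruled}. The image $\bar C\subset\Sigma$ of $C$ is disjoint from $R$. It is thus a finite cover of $\Gamma$ of degree $\mu$, contained in the bundle of affine lines $\Sigma\setminus R$. The barycentres of its fibres form a section disjoint from $R$. Hence $\Sigma=\F(\Gamma,\cD)$ with $E=R$, and $e=-R^2>0$ by the index theorem.

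The line bundle $\O(\bar C-\mu H)$ is trivial on the fibres and on $E$, so $\bar C\sim\mu H$. Finally, $K+L$ is nef, and $K$ has degree $-1$ on the effective classes $E_i$ and $F-E_i$. Therefore $1\leq m_i\leq\mu-1$.
\end{proof}

\subsection{The rational case}

The following reduction is classical. It goes back to Iitaka's $\sharp$-minimal models and to Reid \cite{Re}; see also \cite{CC}. We include the short proof, which completes that of Theorem~\ref{t:main}.

\begin{lemma}\label{l:rat}
If $q=0$, then $S$ is represented by a model of type {\rm(b)} or {\rm(c)}.
\end{lemma}

\begin{proof}
Let $t$ be the minimum of $L\cdot G/(-K\cdot G)$ over the curves $G$ spanning the $K$-negative extremal rays as in Mori's theorem. It exists because these numbers are non-negative multiples of $\frac16$. The divisor $L+tK$ is nef. If the minimum is attained on a $(-1)$-curve $G$, we contract $G$. The image $L_1$ of $L$ on the new surface $X_1$ is nef, and so is $L_1+tK_{X_1}$. We repeat the process with $(X_1,L_1)$.

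The successive values of $t$ do not decrease, and the multiplicity of each base point is the value of $t$ at the corresponding step. These multiplicities are positive since $(X,L)$ is minimal. We end with $\Sigma=\P^2$ or $\F_e$, a nef line bundle $M$, and a number $\tau\geq\max m_i$, such that $M+\tau K_\Sigma$ is nef and has degree $0$ on a line or on a fibre, respectively. Thus $M=\O(n)$ and $\tau=n/3$, or $M=\mu H+aF$ and $\tau=\mu/2$. In the latter case, intersecting $M$ and $M+\tau K_\Sigma$ with $E$ gives the two conditions on $a$. Finally $p_a(M)\geq g\geq2$ forces $n\geq4$, respectively $\mu\geq2$.
\end{proof}

\section{Existence of the surfaces in the classification}\label{S:exist}

This section is devoted to Theorem~\ref{t:converse} and Corollary~\ref{c:exist}. Throughout, $(X,L)$ is associated to a model of type (a), (b) or (c), with $g\geq2$, $d\geq4$ and $k\geq1$.

\subsection{Nefness}

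\begin{proposition}\label{p:nef}
The line bundle $L$ is nef if and only if condition {\rm(i)} of Theorem~\ref{t:converse} holds. This is the case if the points $p_i$ are very general.
\end{proposition}

\begin{proof}
\emph{Type} (a). One has $L\cdot E=0$, and $L$ is positive on all other horizontal curves by \eqref{eq:horiz}. This proves the first assertion. For general points, the components of the singular fibres are the $E_i$ and the $F-E_i$, and $L$ is positive on them.

\emph{Type} (b). For a set of indices $I$, write $E_I=\sum_{i\in I}E_i$. Set $x_i=m_i/\tau$, so that $\frac1\tau L\equiv-K_\Sigma-\sum x_iE_i$. The point $(x_i)$ lies in the polytope defined by $0\leq x_i\leq1$ and $\sum x_i\leq9$, whose vertices are integral. Hence $L$ is a non-negative combination of the classes $-K_\Sigma-E_I$ with $|I|\leq9$.

These classes are effective by Riemann--Roch. An irreducible curve on which $L$ is negative is a component of a member of one of them, and so has degree at most $3$. Moreover, $-K_\Sigma-E_I$ is nef if the $p_i$ are distinct and those with $i\in I$ lie on a smooth cubic. Nefness passes from one member of a family to the very general member \cite[Proposition~1.4.14]{La}, so $L$ is nef for very general points.

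\emph{Type} (c). Set $x_i=m_i/\tau$, $u=2\beta/\tau$, and $j_0=\max(0,e-2)$. Then
\[
 \tfrac1\tau L\equiv-K_\Sigma+\tfrac u2F-\textstyle\sum x_iE_i,
 \quad\text{with}\quad 0\leq x_i\leq1,\quad u\geq2j_0,\quad \sum x_i\leq8+u .
\]
The polyhedron defined by these inequalities has integral vertices, and its only unbounded direction corresponds to the class $F$. A vertex with $u=2j$ gives a class
\[
 P_{j,I}=-K_\Sigma+jF-E_I,\qquad j\geq j_0,\quad |I|\leq8+2j .
\]
A vertex with $u=2j+1$ has exactly $9+2j$ of the $x_i$ equal to $1$. Let $l$ be one of the corresponding indices and $I$ the set of the others. The vertex then gives the class $\frac12(P_{j,I}+Q_{j,I,l})$, where
\[
 Q_{j,I,l}=-K_\Sigma+(j+1)F-2E_l-E_I .
\]
So $L$ is a non-negative combination of $F$ and of classes $P_{j,I}$ and $Q_{j,I,l}$. The latter have degree $2$ on $F$, and Euler characteristic at least $1+j$, hence are effective. The first assertion follows as in type (b).

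For $j\geq j_0$, the system $|-K_\Sigma+jF|=|2H+(j+2-e)F|$ is base-point-free with self-intersection $8+4j$, so it has a smooth irreducible member. If the $p_i$ are distinct and those with $i\in I$ lie on this curve, then $P_{j,I}$ is nef. Next, let $\Sigma'=\F_{|e-1|}$ be the elementary transform of $\Sigma$ at a general point $p_l$. On the blow-up of $p_l$ one has $-K_\Sigma+(j+1)F-2E_l\sim-K_{\Sigma'}+jF$, so the same argument applies to $Q_{j,I,l}$. Thus all these classes are nef for very general points.
\end{proof}

\subsection{Base points and birationality}

We now assume that $L$ is nef. We set $R=E$ in type (a), and $R=0$ in types (b) and (c).

\begin{lemma}\label{l:min}
The pair $(X,L)$ is minimal. Unless the model is hyperelliptic, $K+L+R$ is nef and big.
\end{lemma}

\begin{proof}
In type (a), a $(-1)$-curve is vertical, so its class is $E_i$ or $F-E_i$, and $L$ is positive on it. In the other types, \eqref{eq:tau} shows that a $(-1)$-curve $G$ with $L\cdot G=0$ would be exceptional over $\Sigma$. It would thus be one of the $E_i$, contrary to $m_i\geq1$. So $(X,L)$ is minimal. The exceptions in Lemma~\ref{l:adj} have $g=0$, or $q>0$ and $\mu\leq1$; hence $K+L$ is nef.

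In types (b) and (c), the divisor $K+L=\frac1\tau(L+\tau K)+(1-\frac1\tau)L$ is big if $\tau>1$. In type (a), the divisor $P=K+L+E$ is nef because $P\cdot E=2q-2$, and
\[
 P^2\geq P\cdot(K+L)\geq E\cdot(K+L)=2q-2+e>0 . \qedhere
\]
\end{proof}

\begin{lemma}\label{l:restr}
There exists $C\in|L|$ disjoint from $R$. For every such $C$ the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $0<B\leq C$ and $K+B$ is nef on $B$, then $L\cdot B\geq2p_a(B)-2+k$.
\item One has $H^1(C,L|_C)=0$, and $H^0(X,L)\to H^0(C,L|_C)$ is surjective.
\item Unless the model is hyperelliptic, $h^0(X,-K)=h^0(C,-K|_C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X$ is rational, $|L|$ is non-empty by Riemann--Roch. In type (a), $L|_E$ is trivial and $H^1(L-E)=0$ by Proposition~\ref{p:vanish}, so some section of $L$ vanishes nowhere on $E$.

Assertion (i) is Proposition~\ref{p:key}, unless we are in type (a) and $B$ is a section. In that case it follows from \eqref{eq:horiz}.

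The vanishing in (ii) follows from (i) and Lemma~\ref{l:CFHR}. For the surjectivity, we need the map $H^1(\O_X)\to H^1(L)$ defined by $C$ to be injective. This is trivial if $X$ is rational. In type (a), its composition with the restriction to $E$ is the isomorphism $H^1(\O_X)\cong H^1(\O_E)$.

For (iii), note that $H^0(-K)=H^0(-K-R)$, since $K\cdot E>0$ in type (a). By Lemma~\ref{l:min} and Kawamata--Viehweg vanishing, $H^i(-K-R-L)=0$ for $i=0,1$. Restricting $-K-R$ to $C$ gives the result.
\end{proof}

\begin{proposition}\label{p:free}
If $|L|$ has a base point, then $k=1$ and condition {\rm(ii)} of Theorem~\ref{t:converse} fails.
\end{proposition}

\begin{proof}
Let $x$ be a base point, and $C$ as in Lemma~\ref{l:restr}. Then $x$ is a base point of $L|_C$. Let $B\leq C$ be given by Lemma~\ref{l:CFHR}(ii). One has $p_a(B)\geq1$ since $L$ is nef; let $B'\leq B$ be given by Lemma~\ref{l:reduce}. Then
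\[
 2p_a(B)-1\geq L\cdot B\geq L\cdot B'\geq2p_a(B')-2+k\geq2p_a(B)-2+k .
\]
So $k=1$ and equality holds throughout. In particular $L|_B\cong\omega_B(x)$.

Suppose that the model is hyperelliptic. All subcurves of the fibre $F$ through $x$ have $p_a\leq0$, so $L|_F$ is globally generated by Lemma~\ref{l:CFHR}. Hence $H^0(L)\to H^0(L|_F)$ is not surjective, and $h^1(L-F)\neq0$.

In the remaining cases we must show that $|-K|\neq\varnothing$. Assume first that we are in type (a) and $B'$ is a section. Then \eqref{eq:horiz} reads
\[
 2q-1=1+\mu(2q-2)+\textstyle\sum(1-a_i)m_i ,
\]
so $q=1$ and all $a_i$ equal $1$. Since $B'$ is disjoint from $E$, we get $B'\sim H-\sum E_i$, and thus $B'+E\sim-K$.

Otherwise, set $A=C-B'$. By Proposition~\ref{p:key}, $K+B'$ is nef and $(K+B')\cdot A=0$. The divisor $N=K+B'+R$ is nef as well, because $N\cdot E=2q-2$ in type (a). Moreover $N\cdot A=0$ and $N+A\sim K+L+R$. By Lemmas~\ref{l:min} and~\ref{l:hodge}, either $N\equiv0$ or $A=0$. If $N\equiv0$, then $-R$ is nef, so $R=0$; thus $X$ is rational and $B'\sim-K$. If $A=0$, then $B=C$ and $-K|_C\cong\O_C(x)$, and we conclude by Lemma~\ref{l:restr}(iii).
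\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:converse}]
By Propositions~\ref{p:nef} and~\ref{p:free}, conditions (i) and (ii) imply that $|L|$ is base-point-free. Conversely, base-point-freeness implies (i). So we may assume that $|L|$ is base-point-free. Since $(X,L)$ is minimal, it remains to show that $|L|$ is birational if and only if (ii) holds.

A general $C\in|L|$ is smooth, irreducible, and disjoint from $R$. By Lemma~\ref{l:restr}, $|L|$ cuts out on $C$ the complete series $|K_C+\eta|$, where $\eta=-K|_C$ has degree $k$. As $C$ is the full preimage of a general hyperplane section, $|L|$ is birational if and only if this series is.

If $k\geq3$, the series is very ample. If $k=2$, it identifies two points $x$ and $y$ exactly when $\eta\sim x+y$; so it is birational if and only if $h^0(\eta)<2$. If $k=1$, then $h^0(\eta)=0$ because the series has no base point, and $g\geq3$. The degree $\delta$ of the map $C\to\P^{g-1}$ onto its image divides $2g-1$ and satisfies $\delta(g-1)\leq2g-1$, so $\delta=1$.

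Thus, for $k\leq2$, birationality is equivalent to $h^0(\eta)<k$. For non-hyperelliptic models this is condition (ii), by Lemma~\ref{l:restr}(iii). For hyperelliptic models, $F$ cuts out the $g^1_2$ on $C$, and $H^1(X,-F)=H^2(X,-F)=0$. Therefore
\[
 h^1(X,L-F)=h^1\bigl(C,(L-F)|_C\bigr)=h^0(C,g^1_2-\eta),
\]
which for $k\leq2$ vanishes if and only if $h^0(\eta)<k$.

The surface obtained has linearly normal sections by Lemma~\ref{l:restr}(ii). It is not a cone, since a cone would have $q=g>0$ and $\mu=1$.
\end{proof}

\subsection{General base points}

\begin{proof}[Proof of Corollary~\ref{c:exist}]
For very general points, condition (i) holds by Proposition~\ref{p:nef}. One always has $h^0(X,-K)\geq\max(0,h^0(\Sigma,-K_\Sigma)-s)$, with equality for general points. This proves the corollary for non-hyperelliptic models.

For a hyperelliptic model, all $m_i$ equal $1$, $g=a+e-1$, and $s+k=2g+6$. Hence $h^0(-K_\Sigma)=\max(9,e+6)<s+k$, and we must check (ii) for general points. One has $h^1(\Sigma,M-F)=0$ and $h^0(\Sigma,M-F)=3g+3\geq s$. So the points impose independent conditions on $|M-F|$, and $h^1(X,L-F)=0$.
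\end{proof}

\section{Extensions of curves of degree $2g-2$}\label{S:boundary}

In this section we prove Theorem~\ref{t:boundary}.

\subsection{Description of the additional irregular surfaces}

In the three examples below, $k=0$ and $|L|$ embeds its general member. Linear normality of the sections amounts to the injectivity of the map $H^1(\O_X)\to H^1(L)$ defined by a general section of $L$. It suffices to check this for one section.

\begin{example}
Let $\nu\colon D\to\Gamma$ be an unramified double cover of elliptic curves. Then $D$ embeds in $\Sigma=\P(\nu_*\O_D)$ as a bisection, with $D\equiv-K_\Sigma$. Choose $M$ such that $M$ and $M-D$ are very ample, and a general $C_0\in|M|$. Let $X$ be the blow-up of $C_0\cap D$, and $L=M-\sum E_i$. The system $|L|$ contracts the proper transform $D'$ of $D$ and embeds its complement. The sections are linearly normal because $H^1(\O_X)\to H^1(\O_{D'})$ is injective. This is case~(3).
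\end{example}

\begin{example}
Let $T$ be a smooth elliptic scroll, and $X\to T$ the double cover $z^2=Q'$ branched along a smooth member of $|\O_T(2)|$. The pull-back $L$ of $\O_T(1)$ is very ample. One has $H^1(\O_X)=H^1(\O_T)$ and $H^1(L)=H^1(\O_T(1))\oplus zH^1(\O_T)$, so multiplication by $z$ is injective. This is case~(4).
\end{example}

\begin{example}
Let $\Gamma$ be a smooth plane quartic, $X=\Gamma\times\P^1$, and $L=K_\Gamma\boxtimes\O(2)$; thus $d=16$ and $g=9$. Let $(\omega_i)$ and $(x_i)$ be bases of $H^0(K_\Gamma)$ and $H^0(\O(2))$. By Serre duality, multiplication by $\sum\omega_i\otimes x_i$ is an isomorphism from $H^1(\O_\Gamma)$ to $H^1(L)=H^1(K_\Gamma)\otimes H^0(\O(2))$. This is case~(5).
\end{example}

The last two surfaces are smooth and irregular, hence not of conical type. The last one also has infinitely many sections of degree $2q-2$. So the assumption $k\geq1$ in Theorems~\ref{t:main} and~\ref{t:special} cannot be weakened.

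\subsection{Proof of Theorem~\ref{t:boundary}}

Suppose first that some positive multiple of $K$ is effective. Since $K\cdot L=0$, all components of a pluricanonical divisor are contracted by $|L|$. If this divisor were non-zero, it would have negative square and would contain a $(-1)$-curve, contrary to minimality. So $K$ is torsion. Then $H^1(L)=0$ by Kawamata--Viehweg vanishing, $q=0$ by \eqref{eq:h1}, and we are in case~(1).

Now let $X$ have Kodaira dimension $-\infty$. By Section~\ref{s:setup} and Lemmas~\ref{l:cone} and~\ref{l:rat}, we may assume that $q>0$, $\mu\geq2$, and no section of $f$ is contracted by $|L|$.

\subsubsection{The case $\mu\geq3$}

Let $R$ be as in Proposition~\ref{p:vanish}. By \eqref{eq:h1} and \eqref{eq:sec}, one has $H^1(L-R)\neq0$. So $-K$ is numerically equivalent to an effective divisor. This divisor is contracted by $|L|$ and has degree $2$ on $F$. As no section is contracted, it contains an irreducible bisection $D$.

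By \eqref{eq:half}, we can contract $X$ to a $\P^1$-bundle $\Sigma$ in such a way that all the multiplicities $a_i=D\cdot E_i$ are $0$ or $1$. Then
\[
 K+D\equiv\bigl(p_a(D)-1\bigr)F+\textstyle\sum(1-a_i)E_i .
\]
The left-hand side has degree $0$ with respect to $L$. On the other hand $p_a(D)\geq1$, and $L\cdot E_i>0$ by minimality. Hence $p_a(D)=1$ and all $a_i$ equal $1$. Thus $q=1$, the curve $D$ is smooth and unramified over $\Gamma$, and we are in case~(3).

\subsubsection{The conic case}

Assume $\mu=2$. We first sharpen \eqref{eq:sec}: every section $D$ satisfies
\begin{equation}\label{eq:sec2}
 h^1(D,L|_D)\leq\max(0,q-2).
\end{equation}
Indeed, suppose $h^1(L|_D)=q-1>0$. Then a general divisor of the base-point-free series $|L|_D|$ imposes only one condition on the canonical series, so this series is a $g^1_2$. Thus $D$ is mapped two-to-one onto a line, along which $S$ is singular. This contradicts the smoothness of the general hyperplane section.

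Since $L$ is globally generated, $R^1f_*L=0$. The bundle $V=f_*L$ has rank $3$, and $\chi(V)=\chi(L)$ gives $\deg V=\frac12d+2q-2$. The surface $X$ maps birationally onto a divisor $Y\subset\P(V)$, with equation $Q\in H^0(\Sym^2V\otimes\mathcal P^{-1})$ for some line bundle $\mathcal P$ on $\Gamma$. From $d=2\deg V-\deg\mathcal P$ we get $\deg\mathcal P=4q-4$.

We view $Q$ as a generically non-degenerate quadratic form on the bundle $U=V^\vee\otimes K_\Gamma$, with values in the degree $0$ line bundle $K_\Gamma^{\otimes2}\otimes\mathcal P^{-1}$. It induces a quadratic form on
\[
 W=H^0(\Gamma,U)\cong H^1(X,L)^\vee ,
\]
which is zero unless this line bundle is trivial, and takes values in $\C$ if it is. Let $\varrho$ be the rank of the form on $W$. A non-degenerate subspace of dimension $\varrho$ has constant non-zero Gram determinant, so it spans a trivial orthogonal direct summand of $U$ of rank $\varrho$. In particular $\varrho\leq3$.

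A maximal isotropic subspace $W_0\subset W$ has dimension $\dim W-\lceil\varrho/2\rceil$. If it is non-zero, it spans an isotropic subspace of the generic fibre of $U$, which must be a line. This line is a point of the generic conic, and so defines a section $D$ of $f$. All elements of $W_0$, seen as maps $V\to K_\Gamma$, factor through the quotient $V\to L|_D$. Hence $\dim W_0\leq h^1(L|_D)$. By \eqref{eq:h1} and \eqref{eq:sec2}, we obtain in all cases
\[
 q-\lceil\varrho/2\rceil\leq\max(0,q-2).
\]

If $q=1$, then $\varrho\geq1$. So $\mathcal P$ is trivial, $V=\O_\Gamma\oplus V'$, and $Q=z^2-Q'$, where $z$ generates the first summand and $Q'\in H^0(\Sym^2V')$. This is case~(4).

If $q\geq2$, then $\varrho=3$. So $V=K_\Gamma^{\oplus3}$ and $Q$ has constant coefficients. Therefore $X=Y=\Gamma\times\P^1$ and $L=K_\Gamma\boxtimes\O(2)$. Moreover $q\leq\dim W=3$. Since $|L|$ is birational, $\Gamma$ is a non-hyperelliptic curve of genus $3$, and we are in case~(5). \qed

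\end{document}
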